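# Recluster When the Cost Quadruples: A Short Proof for Consistent k-Median with Outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Kulkarni, Li and Xian proved that online $k$-median with outliers has a deterministic $(O(1),O(1))$-bicriteria approximation with total recourse $O(k^2\log n\log(nD))$. We prove this in one page. The algorithm recomputes its solution from scratch whenever the cost has quadrupled. The analysis shows that this can happen only when one of $k$ clusters doubles in size. A refinement of the argument makes any offline algorithm online with arbitrarily small loss in both approximation factors, and recovers the full trade-off of Guo et al.

## 1. Introduction

### The problem

Clients $x_1,\dots,x_n$ arrive one at a time in a metric space whose distances are integers in $[0,D]$. Let $C_t=\{x_1,\dots,x_t\}$. The set $F_t$ of allowed medians is either a fixed set $F$ (the *static* setting) or $C_t$ (the *$F=C$* setting). Integers $k\ge1$ and $z\ge0$ are given. We assume $n\ge2$ and $D\ge1$, and logarithms are to base 2.

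A *solution* at time $t$ is a nonempty set $S\subseteq F_t$ of at most $k$ medians. Its cost with $w$ outliers, and the optimum, are
$$
\operatorname{cost}_w(S,t)=\min_{O\subseteq C_t,\ |O|\le w}\ \sum_{x\in C_t\setminus O}d(x,S),
\qquad
\operatorname{opt}_t=\min_S \operatorname{cost}_z(S,t).
$$
For $\alpha,\beta\ge 1$, the solution $S$ is a *$(\beta,\alpha)$-approximation* if $\operatorname{cost}_{\beta z}(S,t)\le\alpha\operatorname{opt}_t$. An online algorithm holds a solution $S_t$ at each time $t$. Its *recourse* is $\sum_t|S_t\setminus S_{t-1}|$.

If exactly $\min(k,|F_t|)$ medians are required, pad the solution arbitrarily. This does not raise the cost and adds at most $k$ to our recourse bounds.

> **Main Theorem** (Guo, Kulkarni, Li and Xian [8]). In both settings, a deterministic online algorithm maintains an $(O(1),O(1))$-approximation with recourse $O(k^2\log n\log(nD))$.

### Previous work

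Lattanzi and Vassilvitskii [10] introduced the problem for $z=0$. For $D=\operatorname{poly}(n)$, they gave a randomized constant approximation with recourse $O(k^2\log^4 n)$. They also proved a lower bound of $\Omega(k\log n)$.

Guo et al. [8] proved the Main Theorem by online local search with a penalty for outliers. Their proof is the simplest we know of. It has five parts:

1. a locality-gap theorem for swaps that improve the cost by more than a threshold;
2. two invariants for a penalty that is doubled online;
3. a harmonic-sum bound on the cost increments caused by arrivals;
4. a summation-by-parts lemma that converts increments into swaps;
5. a further pass through the analysis for $F=C$.

For $z=0$, the dependence on $k$ has since been improved by much longer arguments. Fichtenberger, Lattanzi, Norouzi-Fard and Svensson [7] obtain recourse $k\operatorname{polylog}(nD)$ using a randomized sketch, robust centers and LP rounding. Chan, Jiang, Wu and Zhao [3] turn an offline $\alpha$-approximation into an online $(1+\varepsilon)\alpha^2$-approximation with recourse near-linear in $k$. With deletions, polylogarithmic recourse per update is known [2, 6]. We do not improve these bounds.

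### What is new

Our algorithms call an *offline routine*. Given the instance at time $t$, it returns a $(\beta,\alpha)$-approximation $A_t$, and nothing else is assumed about it. To *switch* at time $t$ is to replace the held solution by $A_t$. Each switch costs at most $k$ recourse. The algorithms are deterministic if the routine is.

**Theorem 1.** *In both settings, one can maintain a $(3\beta,8\alpha)$-approximation with at most $(1+k\log(n+1))(2+\log(nD))$ switches.*

Exhaustive search is a routine with $\alpha=\beta=1$, so Theorem 1 gives the Main Theorem without any outside result. For polynomial running time, use any polynomial-time offline bicriteria algorithm, such as that of Charikar, Khuller, Mount and Narasimhan [4]. The appendix gives a deterministic one with a complete proof.

Section 2 is the whole proof of Theorem 1. It replaces parts 2–5 above by one matching argument and a count of doublings. Part 1 is no longer involved in bounding the recourse. Local search is just one possible offline routine.

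Section 3, which is not needed for the Main Theorem, sharpens the constants.

**Theorem 2.** *For $\delta,\sigma\in(0,1]$, in both settings, one can maintain a $((1+\delta)\beta,(1+\sigma)\alpha)$-approximation with $O\big(k\log n\log(nD)/(\delta\sigma)\big)$ switches.*

This implies the full parameter trade-off of [8], with a better constant for $F=C$ (Corollary 5).

**Credit for ideas.** Lattanzi and Vassilvitskii [10] recluster when weights in an explicitly maintained sketch grow by a constant factor. Our growing clusters exist only in the analysis. Routing a new client through an earlier client of the same cluster, in a solution chosen in hindsight, is also used in [8]. The experiments in [8] postpone local search until the cost has grown by a constant factor, as a speed-up. Our observation is that such laziness alone bounds the recourse, however the new solution is computed.

## 2. The proof

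Put $w=\beta z$ and
$$a_t=\operatorname{cost}_w(A_t,t)\le\alpha\operatorname{opt}_t .$$
Then $a_t$ is an integer in $[0,nD]$. Let $O_t$ be a set of at most $w$ outliers attaining this cost. The *clusters* of $A_t$ are the at most $k$ sets into which $C_t\setminus O_t$ splits when each client is assigned to a nearest median of $A_t$.

> **Algorithm 1.** Switch at time 1. At a later time $t$, let $s$ be the time of the last switch. Switch if
> $$\operatorname{cost}_{3w}(A_s,t)>4a_s .$$

### Approximation

We first note that
$$\operatorname{opt}_s\le2\operatorname{opt}_t\qquad\text{for }s\le t. \tag{1}$$
To see this, restrict the clusters and outliers of an optimal solution at time $t$ to $C_s$. In the static setting this is already feasible at time $s$. If $F=C$, move the median $c$ of each nonempty restricted cluster to its member $y$ nearest to $c$. Every member $x$ then has $d(x,y)\le d(x,c)+d(c,y)\le2d(x,c)$.

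With $3w$ outliers, the solution $A_s$ held at time $t$ therefore costs at most $4a_s\le4\alpha\operatorname{opt}_s\le8\alpha\operatorname{opt}_t$.

### A solution stays good until some cluster doubles

**Lemma 3.** *Let $s\le t\le T$. If $|K\cap C_t|\le2|K\cap C_s|$ for every cluster $K$ of $A_T$, then*
$$\operatorname{cost}_{3w}(A_s,t)\le2a_s+a_T .$$

*Proof.* Call the clients of $C_s$ *old* and those of $C_t\setminus C_s$ *new*. Each cluster of $A_T$ has at least as many old clients as new ones. So we can give each new client $x\notin O_T$ its own old *partner* $x'$ in the same cluster.

Discard $O_s$, the new clients in $O_T$, and the new clients whose partners lie in $O_s$. These are at most $3w$ clients.

The remaining old clients cost $a_s$. A remaining new client $x$, whose cluster has median $c\in A_T$, costs
$$d(x,A_s)\le d(x,c)+d(c,x')+d(x',A_s). \tag{2}$$
Sum (2) over these $x$. All the clients $x$ and $x'$ are distinct and lie outside $O_T$, so the first two terms total at most $a_T$. The partners $x'$ are distinct and lie in $C_s\setminus O_s$, so the last terms total at most $a_s$. ∎

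### Counting the switches

Sort the switch times $s$ into classes according to which of
$$\{0\},\ [1,2),\ [2,4),\ [4,8),\ \dots$$
contains $a_s$. There are at most $2+\log(nD)$ classes.

Fix a class and let $T$ be its last member. Then $a_T\le2a_s$ for every member $s$. For $t\le T$, define
$$P_t=\prod_{K\text{ a cluster of }A_T}\big(1+|K\cap C_t|\big).$$
This product is nondecreasing in $t$ and lies between $1$ and $(n+1)^k$.

Let $s<s'$ be members of the class. Let $t\le s'$ be the first switch after $s$, in any class. By the switching rule,
$$\operatorname{cost}_{3w}(A_s,t)>4a_s\ge2a_s+a_T .$$
By Lemma 3, some cluster $K$ of $A_T$ has $|K\cap C_t|\ge2|K\cap C_s|+1$. Hence $P_{s'}\ge P_t\ge2P_s$.

So each class has at most $1+k\log(n+1)$ members. This proves Theorem 1 and the Main Theorem. ∎

*Remark.* The same proof covers sums of $q$-th powers of distances for constant $q\ge1$, including $k$-means. Inequality (2) gains a factor $3^{q-1}$, the threshold $4$ becomes $1+3^q$, the factor in (1) becomes $2^q$, and $D$ becomes $D^q$.

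## 3. Sharp constants

We keep the notation of Section 2. Now compute $A_t$ at every step, and put $M_t=\max\{1,a_1,\dots,a_t\}$.

> **Algorithm 2.** Switch at time 1. At a later time $t$, let $s$ be the time of the last switch. Switch if
> $$\operatorname{cost}_{(1+\delta)w}(A_s,t)>a_t+\sigma M_t/2 .$$

### Proof of Theorem 2

**Approximation.** With $(1+\delta)w$ outliers, the solution held at time $t$ costs at most $a_t+\sigma M_t/2$. If $\operatorname{opt}_t\ge1$, then (1) gives $M_t\le2\alpha\operatorname{opt}_t$, so the cost is at most $(1+\sigma)\alpha\operatorname{opt}_t$. If $\operatorname{opt}_t=0$, then (1) gives $a_t=0$ and $M_t=1$. The cost is then an integer at most $1/2$, so it is $0$.

**Switches.** Sort the switch times $t$ into at most $1+\log(nD)$ classes by the value of $\lfloor\log M_t\rfloor$. Since $M_t$ is nondecreasing, each class is a run of consecutive switches.

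Fix a class, let $T$ be its last member, and put $M=M_T$. Every member $t$ has $a_t\le M\le2M_t$. With $P_t$ as in Section 2, define
$$
\Phi_t=\log P_t+\frac{|O_T\cap C_t|}{w}+\frac1M\sum_{x\in C_t\setminus O_T}d(x,A_T)\qquad(t\le T),
$$
omitting the middle term if $w=0$. Each term is nondecreasing, and $0\le\Phi_t\le k\log(n+1)+2$.

The next lemma is Lemma 3 with the partner replaced by an average over partners.

**Lemma 4.** *If $s<t$ are members of the class and $\Delta=\Phi_t-\Phi_s<1$, then*
$$\operatorname{cost}_{(1+5\Delta)w}(A_s,t)\le a_s+9\Delta M .$$

*Proof.* Define old and new clients as in Lemma 3. Discard $O_s$ and the at most $\Delta w$ new clients in $O_T$.

Consider a cluster $K$ of $A_T$ with $m$ old clients and $m'\ge1$ new ones. We have
$$1+\frac{m'}{1+m}\le2^\Delta\le1+\Delta .$$
Since $\Delta<1$, this forces $m\ge1$, and so $m'\le2\Delta m$. There are two cases.

- At least half of the old clients of $K$ lie in $O_s$. Then discard the new clients of $K$. They number at most $4\Delta|K\cap O_s|$.
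- Otherwise, $Y=(K\cap C_s)\setminus O_s$ satisfies $m'\le4\Delta|Y|$. For each new $x\in K$, average (2) over $x'\in Y$. Each $x'\in Y$ is then used with total weight at most $4\Delta$.

In all, at most $w+\Delta w+4\Delta w$ clients are discarded. The remaining old clients cost $a_s$. For the remaining new clients, the terms $d(x,c)$ total at most $\Delta M$, by the third term of $\Phi$. The other terms of (2) total at most $4\Delta(a_T+a_s)\le8\Delta M$. ∎

Now let $s<t$ be consecutive members of the class, and put $\Delta=\Phi_t-\Phi_s$. We claim that
$$\sigma M/4+a_t-a_s\le9\Delta M/\delta. \tag{3}$$
If $\Delta\le\delta/5$, the switching rule and Lemma 4 give $a_t+\sigma M/4<a_s+9\Delta M$, which implies (3). If $\Delta>\delta/5$, the right side of (3) exceeds $9M/5$, while the left side is at most $5M/4$.

Suppose the class has $r$ members. Summing (3) over consecutive pairs and dividing by $M$ gives
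$$(r-1)\,\sigma/4\le1+9\,(k\log(n+1)+2)/\delta .$$
Thus $r=O(k\log n/(\delta\sigma))$, which proves Theorem 2. ∎

### Consequences

**Corollary 5.** *Let $\ell\ge1$ be an integer, $\gamma>0$ and $\varepsilon\in(0,1)$. In both settings, a deterministic algorithm maintains a*
$$
\left(\frac{(1+1/\ell)(1+\gamma)}{1-\varepsilon},\ \frac{(3+2/\ell)(1+2/\gamma)}{1-\varepsilon}\right)\text{-approximation}
$$
*with recourse $O(k^2\log n\log(nD)/\varepsilon)$, in time $(n|F_n|)^{O(\ell)}\operatorname{poly}(\log D,1/\varepsilon)$.*

*Proof.* Apply Theorem 2 to the routine of Proposition 6 in the appendix, with $\eta=\varepsilon/2$. Note that $\frac{1+\varepsilon/2}{1-\varepsilon/2}\le\frac1{1-\varepsilon}$.

- If $\gamma\le1$, take $\lambda=\gamma$, $\delta=\varepsilon/2$ and $\sigma=1/2$. Then use $\frac32(1+1/\gamma)\le1+2/\gamma$.
- If $\gamma>1$, take $\lambda=\gamma/2$, $\delta=1/3$ and $\sigma=\varepsilon/2$. Then use $\frac43(1+\gamma/2)\le1+\gamma$.

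In both cases $1/(\delta\sigma)\le6/\varepsilon$. ∎

This is exactly the trade-off proved in [8] for the static setting. For $F=C$, the bound in [8] has $1+4/\gamma$ in place of $1+2/\gamma$.

Theorem 2 also gives guarantees outside that trade-off. Chen [5] gives a polynomial-time offline $(1,O(1))$-approximation. It yields a polynomial-time online $(1+\delta,O(1))$-approximation whose cost factor is independent of $\delta$. In [8], an outlier factor of $1+\delta$ comes with a cost factor of order $1/\delta$. If running time is ignored, exhaustive search yields a $(1+\delta,1+\sigma)$-approximation.

## Appendix: a polynomial-time offline routine

This appendix makes the running-time claims self-contained, and we claim no novelty for it. The routine is the local search of Arya et al. [1], analyzed in the manner of Gupta and Tangwongsan [9], with penalties as in [4, 8].

**Proposition 6.** *Let $\ell\ge1$ be an integer, $\lambda>0$ and $\eta\in(0,1)$. Put $b=1+1/\ell$ and $\rho=1+2b=3+2/\ell$. There is a deterministic offline*
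$$\left(\frac{b(1+\lambda)}{1-\eta},\ \frac{\rho(1+1/\lambda)}{1-\eta}\right)\text{-approximation}$$
*running in time $(n|F|)^{O(\ell)}\operatorname{poly}(\log D,1/\eta)$.*

*Proof.* If $|F|\le k$, return $F$. The client sets $\{x:d(x,i)=0\}$, for $i\in F$, are pairwise equal or disjoint. So taking the $k$ largest distinct ones finds a solution of cost $0$ whenever one exists. From now on assume $|F|>k$ and $\operatorname{opt}\ge1$.

**Local search.** For a penalty $p>0$, let $f(S)=\sum_x\min\{d(x,S),p\}$. If $z=0$, take $p=\infty$ and read $zp$ as $0$. Start with any $k$ medians. While exchanging at most $\ell$ of them lowers $f$ by more than $\eta f(S)/k$, make that exchange. Since $\min(1,p)\le f\le n\min(D,p)$, there are $O(k\log(nD)/\eta)$ exchanges. We claim that the final set $S$ satisfies
$$(1-\eta)f(S)\le\rho\operatorname{opt}+bzp. \tag{4}$$

Let $S^*$ be an optimal solution with $k$ medians. Map each $o\in S^*$ to a nearest median $\varphi(o)\in S$. Put $Z=S\setminus\varphi(S^*)$, and put $m_i=|\varphi^{-1}(i)|$ for $i\in\varphi(S^*)$. Then $|Z|=\sum_i(m_i-1)$. For each $i\in\varphi(S^*)$, form the following *tests*, each applied separately to $S$.

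- If $m_i\le\ell$, form one test. Remove $i$ and a uniformly random set of $m_i-1$ members of $Z$, and insert $\varphi^{-1}(i)$.
- If $m_i>\ell$, form one test for each $o\in\varphi^{-1}(i)$. Remove a uniformly random member of $Z$, and insert $o$. These are $m_i\le b(m_i-1)$ tests.

There are at most $k$ tests, and each $o\in S^*$ is inserted in exactly one. There are at most $b|Z|$ removals from $Z$ in all, so each member of $S$ is removed at most $b$ times in expectation. After any test, every $o\in S^*$ has $o$ or $\varphi(o)$ in the solution.

No test lowers $f$ by more than $\eta f(S)/k$. This remains true if a test leaves fewer than $k$ medians, since restoring removed medians cannot raise $f$. So the changes in $f$, summed over all tests, total at least $-\eta f(S)$.

Now fix a client $x$ with nearest median $i\in S$, and let $u=\min\{d(x,S),p\}$ be its term in $f$. This term can rise only in tests that remove $i$.

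- Suppose $x$ is an outlier of the optimum. Its expected total change is at most $b(p-u)\le bp-u$.
- Suppose the optimum serves $x$ by $o$, at distance $v$. The test inserting $o$ changes its term by at most $v-u$. Any other test raises it by at most $2v$, because
$$d(x,\varphi(o))\le v+d(o,i)\le2v+d(x,S).$$
So its expected total change is at most $v-u+2bv=\rho v-u$.

Summing over clients gives $-\eta f(S)\le\rho\operatorname{opt}+bzp-f(S)$, which is (4). If $z=0$, the proof is complete.

**Choosing the penalty.** For an integer guess $g\ge1$, run the local search with $p=\rho g/(b\lambda z)$. Call $g$ *successful* if the result satisfies
$$(1-\eta)f(S)\le\rho(1+1/\lambda)\,g=b(1+\lambda)zp .$$
By (4), every $g\ge\operatorname{opt}$ is successful. Declare $0$ unsuccessful. Binary search in $\{0,\dots,nD\}$ finds a successful $g$ such that $g-1$ is unsuccessful, and hence $g\le\operatorname{opt}$.

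Return the set $S$ found for this $g$, and discard the clients at distance at least $p$ from it. They number at most $f(S)/p\le b(1+\lambda)z/(1-\eta)$. The other clients cost at most $f(S)\le\rho(1+1/\lambda)\operatorname{opt}/(1-\eta)$. ∎
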